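\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\A{\mathcal{A}}
\def\bv{\mathbf{v}}
\def\bff{\mathbf{f}}
\def\cO{\mathcal{O}}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\loc{{\rm loc}}

\begin{document}

\title{Resolvent Estimates in $L^\infty$ for the Stokes Operator\\ beyond Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the resolvent estimate for the Stokes operator in $L^q_\sigma(\Omega)$, $2\le q\le\infty$, in domains whose boundaries may be nowhere differentiable or fractal. In $\R^3$ it holds in every bounded Zygmund domain. More generally, it holds in every two-sided uniform domain with continuous boundary of Assouad dimension less than $2+\alpha$, where $\alpha>0$ is the H\"older exponent of the Neumann problem for the Laplacian. In all dimensions $d\ge 3$ it holds in Reifenberg flat domains. Counterexamples show that the Zygmund modulus and the threshold $2+\alpha$ cannot be improved. The proof compares the resolvent with potential flows above the scale $|\lambda|^{-1/2}$ and uses no boundary integrals.

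\medskip
\noindent{\it MR (2020) Subject Classification}: 35Q30.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^d$, $d\ge3$. We are concerned with the Stokes resolvent system
\begin{equation}\label{eq}
\left\{\begin{aligned}
-\Delta u+\nabla p+\lambda u&=F&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
for $\lambda\in\Sigma_\theta=\{z\ne0:|\arg z|<\pi-\theta\}$ and $0<\theta<\pi/2$. Vector fields on $\Omega$ are always extended by zero. Let $L^q_\sigma(\Omega)$ consist of the fields in $L^q(\Omega;\C^d)$ that are divergence free in $\R^d$. In a Lipschitz domain this means that $\dv F=0$ in $\Omega$ and $F\cdot n=0$ on $\partial\Omega$. By the solution of \eqref{eq} we mean the Lax--Milgram solution in $V=\{u\in H^1_0(\Omega;\C^d):\dv u=0\}$. We study the estimate
\begin{equation}\label{res}
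|\lambda|\,\|u\|_{L^q(\Omega)}\le C\|F\|_{L^q(\Omega)}\qquad\text{for }F\in L^q_\sigma(\Omega),
\end{equation}
mainly at the endpoint $q=\infty$.

For smooth domains, the analyticity of the Stokes semigroup in $L^\infty_\sigma$ is due to K.~Abe and Y.~Giga \cite{AG}, and a direct proof of \eqref{res} for $q=\infty$ to K.~Abe, Y.~Giga and M.~Hieber \cite{AGH}. J.~Geng and Z.~Shen \cite[Theorem 1.1]{GS} obtained this estimate in $C^1$ domains for $d\ge3$, and in planar Lipschitz domains. Recently Z.~Shen \cite{Shen} proved \eqref{res} for $(3/2)-\e<q\le\infty$ in all bounded Lipschitz domains in $\R^3$. The arguments of \cite{GS,Shen} rest on integrals of $\nabla u$ and $p$ over $\partial\Omega$, which are controlled by layer potentials.

Our main result covers domains for which such integrals have no meaning. The geometric terms are defined at the end of this section. We write $\dim_A$ for the Assouad dimension and $\alpha(\Omega)$ for the H\"older exponent of the Neumann problem. The latter is positive for every locally uniform domain.

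\begin{thm}\label{main}
Suppose that one of the following conditions holds.
\begin{itemize}
\item[\rm(A)] $d=3$, $\Omega$ is of class $C^0$, both $\Omega$ and $\R^3\setminus\overline\Omega$ are locally uniform, and
\begin{equation}\label{dim}
\dim_A\partial\Omega<2+\alpha(\Omega).
\end{equation}
\item[\rm(B)] $d\ge3$ and $\Omega$ is $\kappa_d$-Reifenberg flat, where $\kappa_d>0$ depends only on $d$.
\end{itemize}
Then \eqref{res} holds for all $2\le q\le\infty$ and $\lambda\in\Sigma_\theta$, with $C$ depending only on $\theta$ and $\Omega$.
\end{thm}

Condition \eqref{dim} is automatic if $\dim_A\partial\Omega=2$. Thus (A) includes all Lipschitz domains in $\R^3$, while (B) includes all $C^1$ domains. We call $\Omega$ a Zygmund domain with constant $M$ if it is locally the region above the graph of a continuous function $\psi$ on $\R^{d-1}$ with
\begin{equation}\label{zyg}
|\psi(x'+y')+\psi(x'-y')-2\psi(x')|\le M|y'|.
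\end{equation}
Such a function may be nowhere differentiable, as $\sum_k2^{-k}\cos(2^kx_1)$ shows.

\begin{cor}\label{cor-Z}
The estimate \eqref{res} holds for $2\le q\le\infty$ in every bounded Zygmund domain in $\R^3$. For $d\ge4$ it holds if $M$ is smaller than a constant depending on $d$.
\end{cor}

\begin{cor}\label{cor-S}
Under {\rm(A)} or {\rm(B)}, the Stokes semigroup is a bounded analytic semigroup of angle $\pi/2$ on $L^q_\sigma(\Omega)$ for $2\le q\le\infty$. It is strongly continuous for $q<\infty$.
\end{cor}

The next two theorems show in what sense these results are sharp. We say that the $L^\infty$ estimate \emph{fails} if $\lambda\|u\|_\infty/\|F\|_\infty$ is unbounded over $\lambda>0$ and $F\in C^\infty_{c,\sigma}(\Omega)$, the space of solenoidal test fields.

\begin{thm}\label{cusp}
Let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. The $L^\infty$ estimate fails in every bounded domain in $\R^d$, $d\ge3$, that coincides near the origin with $\{x_d>\omega(|x_1|)\}$.
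\end{thm}

\begin{thm}\label{sharp}
For every $\e\in(0,1)$ there is a bounded $C^0$ domain $\Omega\subset\R^3$ in which the $L^\infty$ estimate fails, although $\Omega$ and $\R^3\setminus\overline\Omega$ are locally uniform and
\[
\dim_A\partial\Omega\le2+(1+\e)\alpha(\Omega)\le2+\e.
\]
\end{thm}

\begin{remark}
Replace the right-hand side of \eqref{zyg} by $M\omega(|y'|)$, with $\omega$ concave. By Corollary \ref{cor-Z} and Theorem \ref{cusp}, the $L^\infty$ estimate holds in all three-dimensional domains of this class if and only if $\omega(t)=O(t)$.
\end{remark}

\begin{remark}
In the domain of Theorem \ref{sharp}, stationary solutions satisfy a scale-invariant local $L^\infty$ estimate (Theorem \ref{thm-S}). The failure is nonlocal. It is caused by the interaction of a conical point with a distant rough part of the boundary. We do not decide the case of equality in \eqref{dim}, nor whether the hypothesis on the exterior in (A) can be weakened.
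\end{remark}

The proof of Theorem \ref{main} has three steps. Put $h=|\lambda|^{-1/2}$.

\medskip
Step 1. On scales $r\gg h$, a solution of the homogeneous system is close in $L^2$ to the gradient of a harmonic function with zero Neumann data. This holds in every locally uniform domain. See Section \ref{sec-P}.

\medskip
Step 2. We solve the system with a source concentrated in a ball of radius $h$. After subtraction of a gradient, the solution lives essentially within distance $h$ of $\partial\Omega$. Its mass at distance $R$ from the source is $O((h/R)^{\alpha+\beta-1})$. Here $\alpha$ is a H\"older exponent for the Neumann problem, and $\beta$ measures the mass of a potential flow in a thin boundary layer. Hence \eqref{res} holds if $\alpha+\beta>1$ and stationary solutions are locally bounded. See Section \ref{sec-V}.

\medskip
Step 3. In a $C^0$ domain, translations give half a derivative of extra regularity in one direction. For $d=3$ this is just enough for local boundedness. It also reduces the boundary layer estimate to planar flows, and a stream function then yields every $\beta<3-\dim_A\partial\Omega$. See Sections \ref{sec-S} and \ref{sec-N}.

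\medskip
Several ideas come from earlier work. The use of the Neumann problem for the pressure goes back to \cite{AG,AGH,GS}. The space $L^1$ modulo gradients, implicit in Step 2, is studied by T.~Binz and A.~Gaudin \cite{BG}. The translation argument adapts that of G.~Savar\'e \cite{Sav}. The iteration of one-scale estimates obtained by approximation follows \cite{AL,BW}. Theorem \ref{cusp} rests on the failure of the $L^\infty$ estimate in an infinite layer, found by L.~von Below \cite{vB}.

We close with the definitions. Let $\delta(x)=\dist(x,\partial\Omega)$ for $x\in\R^d$, let $B_r=B(0,r)$, and put
\[
\A_rf(x)=\Big(\fint_{B(x,r)}|f|^2\Big)^{1/2}.
\]
A domain is of class $C^0$ if it is locally, after a rotation, the region above a continuous graph.

An open set $U$ is \emph{locally uniform} with constants $(L,r_0)$ if its components have diameter at least $r_0$ and the following holds. Any $x,y\in U$ with $|x-y|<r_0$ are joined in $U$ by a curve of length at most $L|x-y|$, and for each point $z$ of the curve, the arc length from $z$ to the nearer endpoint is at most $L\dist(z,\partial U)$. These are the $(\e,\delta)$ domains of \cite{Jones}, and they include the NTA domains of \cite{JK}. Such a set has \emph{corkscrews}: $U\cap B(x,r)$ contains a ball of radius $cr$ whenever $x\in\overline U$ and $r\le r_0$.

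The domain $\Omega$ is \emph{$\kappa$-Reifenberg flat} if there is $r_0>0$ such that for all $x\in\partial\Omega$ and $r\le r_0$, some unit vector $n$ satisfies
\[
\{y\in B(x,r):(y-x)\cdot n>\kappa r\}\subset\Omega\cap B(x,r)\subset\{y:(y-x)\cdot n\ge-\kappa r\}.
\]
The number $\dim_A\partial\Omega$ is the infimum of those $D$ for which
\[
|B(x,r)\cap\{\delta<s\}|\le C(s/r)^{d-D}r^d\qquad\text{for all }x\text{ and }0<s<r.
\]

A \emph{potential flow} in a ball $B$ is a field $w\in L^2(B)$ that vanishes off $\Omega$, is a gradient $\nabla\phi$ in $\Omega\cap B$, and is divergence free in $B$. Thus $\phi$ is harmonic with zero Neumann data on $B\cap\partial\Omega$. Finally, $\alpha(\Omega)$ is the supremum of those $\alpha\in(0,1)$ for which
\begin{equation}\label{N1}
\A_sw(x)\le C(s/r)^{\alpha-1}\A_rw(x)
\end{equation}
for all $x\in\R^d$, all $0<s\le r\le r_0$, and all potential flows $w$ in $B(x,r)$. We decrease $r_0$ whenever convenient.

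\section{Estimates for the pressure}\label{sec-P}

In this section $\Omega$ is bounded and locally uniform with constants $(L,r_0)$. Constants depend only on $d$, $L$ and $\theta$. By \cite{Jones} there is a bounded extension operator $H^1(\Omega)\to H^1(\R^d)$. Hence, if $W\in L^2(B)$ vanishes off $\Omega$ and is divergence free in a ball $B$, then
\begin{equation}\label{orth}
\int_\Omega W\cdot\nabla\varphi=0\quad\text{for all $\varphi\in H^1(\Omega)$ vanishing outside a compact subset of $B$.}
\end{equation}

\begin{lemma}\label{lem-p}
There is $K\ge10$ with the following property. If $Kr\le r_0$, $p\in L^2_\loc(\Omega\cap B(x,Kr))$ and $\nabla p=f+\dv G$, then
\[
\inf_{c\in\C}\|p-c\|_{L^2(\Omega\cap B(x,4r))}\le C\big\|\min(\delta,r)|f|+|G|\big\|_{L^2(\Omega\cap B(x,Kr))}.
\]
\end{lemma}

\begin{proof}
We may assume that $B(x,4r)$ meets $\Omega$. Choose $x_*\in\Omega\cap B(x,5r)$ with $\delta(x_*)\ge cr$, and join each point of $\Omega\cap B(x,4r)$ to $x_*$ by a curve as in the definition. Let $E$ be the union of the balls $B(z,\min(\delta(z),r))$ with $z$ on these curves. Then $E$ is a John domain with center $x_*$ and constant depending on $L$, and
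\[
\Omega\cap B(x,4r)\subset E\subset\Omega\cap B(x,Kr).
\]
The chain inequality for John domains \cite{DRS} states that
\[
\inf_c\|p-c\|^2_{L^2(E)}\le C\sum_Q\inf_c\|p-c\|_{L^2(Q)}^2,
\]
where $Q$ runs over slightly enlarged Whitney cubes of $E$. By Ne\v cas's inequality on a cube, each term is at most $C\int_Q(\ell(Q)^2|f|^2+|G|^2)$. The side length satisfies $\ell(Q)\le C\min(\delta,r)$ on $Q$, and the lemma follows.
\end{proof}

In particular, pressures are square integrable up to the boundary. By de Rham's theorem and \eqref{orth}, it follows that $C^\infty_{c,\sigma}(\Omega)$ is dense in $V$ and in $L^2_\sigma(\Omega)$.

Write $\lambda=\mu h^{-2}$ with $|\mu|=1$, and consider
\begin{equation}\label{heq}
\mu v-h^2\Delta v+\nabla p=f,\qquad v\in V.
\end{equation}
Put $\bv=(v,h\nabla v)$. We call $v$ an \emph{$h$-flow} in $B$ if \eqref{heq} holds in $\Omega\cap B$ with $f=0$. A $0$-flow is a potential flow, and then $\bv=v$.

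Let $v$ be an $h$-flow in $B(x,Kr)$, where $h\ge0$ and $Kr\le r_0$, and let $\zeta$ be a cut-off function. If $h>0$, test the equation with $\zeta^2\bar v$. If $h=0$, use \eqref{orth} with $\varphi=\zeta^2\overline{(p-c)}$. Together with Lemma \ref{lem-p} this gives
\begin{equation}\label{cacc}
\|\bv\|_{L^2(B(x,r))}\le\frac Cr\inf_c\big\||p-c|+h|v|\big\|_{L^2(\Omega\cap B(x,2r))}\le\frac Cr\|(\delta+h)\bv\|_{L^2(B(x,Kr))}.
\end{equation}

\begin{remark}\label{DG}
Lebesgue measure on $\Omega$ is doubling, and Lemma \ref{lem-p} with $G=0$ is a Poincar\'e inequality. The De Giorgi--Moser theory therefore applies to the Neumann problem; see \cite{GSC}. It gives a scale-invariant H\"older estimate for $\phi$ up to the boundary. By the first inequality in \eqref{cacc}, the estimate \eqref{N1} holds for some $\alpha=\alpha(d,L)>0$.
\end{remark}

The next lemma will be used to iterate estimates in boundary layers.

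\begin{lemma}\label{lem-it}
Let $\Phi_s$, $s>0$, and $\Psi$ be nonnegative functions. Let $b,\tau\in(0,1/2]$ and $0<t\le r/8$. Suppose that
\[
\fint_{B(y,bt)}1_{\{\delta<\tau t\}}\Phi_{\tau t}\le a\,\Phi_t(y)+\Psi(y)\qquad\text{for }y\in B(x,3r/4)\cap\{\delta<t\}.
\]
Then $I(s)=\int_{B(x,s+r/2)\cap\{\delta<s\}}\Phi_s$ satisfies
\[
I(\tau t)\le aI(t)+\int_{B(x,3r/4)\cap\{\delta<t\}}\Psi .
\]
\end{lemma}

\begin{proof}
If $z$ lies in the set defining $I(\tau t)$, then $B(z,bt)$ lies in the set defining $I(t)$. Integrate the hypothesis over the latter set and apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem-nc}
There is $\e_0\in(0,1)$ such that every $h$-flow in $B(x,r)$, with $h\ge0$ and $r\le r_0$, satisfies
\[
\|\bv\|_{L^2(B(x,r/2)\cap\{\delta<s\})}\le C(s/r)^{\e_0}\|\bv\|_{L^2(B(x,r))}\qquad\text{for }s\ge h.
\]
\end{lemma}

\begin{proof}
Let $B(y,t)\subset B(x,r)$, let $h\le s\le t$, and put $E=B(y,t/2)\cap\{\delta<s\}$. For dyadic $\rho\in[s,t/(2K)]$, cover $E$ by balls of radius $\rho$ with $\rho$-separated centers in $E$. By \eqref{cacc},
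\[
\int_E|\bv|^2\le C\int_{B(y,t)\cap\{\delta<2K\rho\}}\rho^{-2}(\delta+h)^2|\bv|^2 .
\]
The weights on the right have a bounded sum over $\rho$. Hence
\[
\int_E|\bv|^2\le\frac{C}{\log(2t/s)}\int_{B(y,t)}|\bv|^2.
\]
For a small fixed $\tau$ and $\tau t\ge h$, Lemma \ref{lem-it} therefore applies with $\Phi_s=(\A_s\bv)^2$, $b=1/4$, $a=1/2$ and $\Psi=0$. Iteration gives $I(s)\le C(s/r)^{2\e_0}\int_{B(x,r)}|\bv|^2$ for $h\le s\le r/8$. The square of the norm to be estimated is at most $CI(2s)$, and the case $s>r/16$ is trivial.
\end{proof}

We now modify the pressure near the boundary. Let $0<h\le s\le r_0/(2K)$, and let $\{x_j\}$ be a maximal $s$-separated subset of $\partial\Omega$. Choose $0\le\chi_j\in C_c^\infty(B(x_j,4s))$ with $|\nabla\chi_j|\le C/s$, such that $\chi=\sum\chi_j\le1$ and $\chi=1$ on $\{\delta\le s\}$. Let $c_j$ be the mean of $p$ over $\Omega\cap B(x_j,4s)$. For a solution of \eqref{heq} with $f\in L^2$, define in $\Omega$
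\[
p_s=p+\sum_j\chi_j(c_j-p),\qquad g_s=\mu v+\nabla p_s .
\]
These definitions are local, so they also apply to local solutions.

\begin{lemma}
We have
\begin{equation}\label{g1}
\A_sg_s(y)\le C\A_{2Ks}(|\bv|+|f|)(y).
\end{equation}
If $t\ge8s$, $B(y,t)\subset\Omega$ and $f=0$ in $B(y,t)$, then
\begin{equation}\label{g2}
\A_{t/2}(|g_s|+h|\nabla v|)(y)\le C(h/t)\A_t\bv(y).
\end{equation}
\end{lemma}

\begin{proof}
The equation gives
\[
g_s=(1-\chi)(h^2\Delta v+f)+\chi\mu v+\sum_j(c_j-p)\nabla\chi_j.
\]
Bound the first term by the interior $H^2$ estimate for the stationary Stokes system on balls of radius $h$ \cite{Galdi}, and the last by Lemma \ref{lem-p}. This proves \eqref{g1}.

In the setting of \eqref{g2} we have $g_s=h^2\Delta v$ on $B(y,t/2)$. The vorticity $\xi=\nabla v-(\nabla v)^T$ solves $\mu\xi=h^2\Delta\xi$, so Caccioppoli's inequality gives
\[
\A_{3t/4}(|\xi|+h|\nabla\xi|)(y)\le C(h/t)\A_t\xi(y).
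\]
Since $\dv v=0$, we have $|\Delta v|\le C|\nabla\xi|$ and $\A_{t/2}(\nabla v)\le C\A_{3t/4}(|\xi|+|v|/t)$. This proves \eqref{g2}.
\end{proof}

\begin{thm}\label{thm-app}
Let $v$ be an $h$-flow in $B(x,r)$, with $h>0$ and $r\le r_0$. There is a potential flow $w$ in $B(x,r/4)$ such that
\[
\|\bv-(w,0)\|_{L^2(B(x,r/4))}\le C(h/r)^{\e_0/2}\|\bv\|_{L^2(B(x,r))}.
\]
\end{thm}

\begin{proof}
We may assume that $h/r$ is small, since otherwise $w=0$ will do. Let $s=\sqrt{hr}$. On $\{\delta<8s\}$ use \eqref{g1} and Lemma \ref{lem-nc}. Elsewhere use \eqref{g2} with $t=8s$. A covering argument yields
\[
\big\||g_s|+h|\nabla v|\big\|_{L^2(B(x,r/4))}\le C\{(s/r)^{\e_0}+h/s\}\|\bv\|_{L^2(B(x,r))}.
\]
Let $w$ be the orthogonal projection of $v$ onto the closed subspace of gradients in $L^2(\Omega\cap B(x,r/4))$. Then $\|v-w\|_2\le\|v+\mu^{-1}\nabla p_s\|_2=\|g_s\|_2$ on this set. Also $v-w$ is orthogonal to $\nabla\varphi$ for $\varphi\in C_c^\infty(B(x,r/4))$. Hence $\dv w=\dv v=0$ in $B(x,r/4)$.
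\end{proof}

\section{Estimates for the velocity}\label{sec-V}

A \emph{Stokes flow} in a ball $B$ is a field $z\in V$ with $\Delta z=\nabla\pi$ in $\Omega\cap B$ for some $\pi$. Besides \eqref{N1} we consider two conditions, required for all $x\in\R^d$, $r\le r_0$ and $0<s\le r/2$:
\begin{align}
\fint_{B(x,r/2)}1_{\{\delta<s\}}\A_sw&\le C(s/r)^\beta\A_rw(x)&&\text{for potential flows $w$ in $B(x,r)$,}\label{N2}\\
\A_sz(x)&\le C\A_rz(x)&&\text{for Stokes flows $z$ in $B(x,r)$.}\label{S}
\end{align}

\begin{thm}\label{crit}
Let $\Omega\subset\R^d$ be a bounded locally uniform domain. Suppose that \eqref{N1}, \eqref{N2} and \eqref{S} hold, with $\alpha,\beta\in(0,1)$ and $\alpha+\beta>1$. Then \eqref{res} holds for $2\le q\le\infty$ and $\lambda\in\Sigma_\theta$.
\end{thm}

\begin{lemma}\label{lem-tr}
Let $0<\alpha'<\alpha$ and $0<\beta'<\beta$. Let $v$ be an $h$-flow in $B(x,r)$, where $r\le r_0$, and let $h\le s\le r/2$. If \eqref{N1} holds for balls centered at $x$, then
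\begin{equation}\label{H1}
\A_s\bv(x)\le C(s/r)^{\alpha'-1}\A_r\bv(x).
\end{equation}
If \eqref{N2} holds, then
\begin{equation}\label{H2}
\fint_{B(x,r/2)}1_{\{\delta<s\}}\A_s\bv\le C(s/r)^{\beta'}\A_r\bv(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge Nh$ and $B(y,t)\subset B(x,r)$. For $\tau\le1/8$, Theorem \ref{thm-app} gives, respectively,
\begin{align*}
\A_{\tau t}\bv(x)&\le C\{\tau^{\alpha-1}+\tau^{-d/2}N^{-\e_0/2}\}\A_t\bv(x),\\
\fint_{B(y,t/8)}1_{\{\delta<\tau t\}}\A_{\tau t}\bv&\le C\{\tau^\beta+N^{-\e_0/2}\}\A_t\bv(y).
\end{align*}
Choose $\tau$ small and then $N$ large, so that the two factors are at most $\tau^{\alpha'-1}$ and $\tau^{\beta'}$. Iterate, using Lemma \ref{lem-it} in the second case. This proves the lemma for $s\ge Nh$. The range $h\le s\le Nh$ only affects the constant.
\end{proof}

For $\bff=(f,G)\in L^2(\Omega)$ define $T\bff=\bv$, where $v\in V$ solves
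\[
\int_\Omega(\mu v\cdot\varphi+h^2\nabla v\cdot\nabla\varphi)=\int_\Omega(f\cdot\varphi+hG\cdot\nabla\varphi)\qquad\text{for all }\varphi\in V.
\]
We write $Tf=T(f,0)$. The operator $T$ is symmetric for the bilinear pairing, and its norm on $L^2$ is bounded in terms of $\theta$. If $\bv=Tf$ and $u$ solves \eqref{eq}, then
\begin{equation}\label{dual}
\lambda\int_\Omega u\cdot f=\mu\int_\Omega F\cdot v.
\end{equation}

\begin{lemma}\label{lem-L1}
Assume \eqref{N1} and \eqref{N2} with $\alpha+\beta>1$, and let $h\le r_0/(2K)$. If $f\in L^2(\Omega)$ is supported in $B(x_0,h)$ and $\bv=Tf$, then
\[
\|g_h\|_{L^1(\Omega)}\le Ch^{d/2}\|f\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha',\beta'$ as in Lemma \ref{lem-tr} with $\alpha'+\beta'>1$. We first show that if $f=0$ in $B(x,r)$ and $100Kh\le r\le r_0$, then
\begin{equation}\label{loc-g}
\fint_{B(x,r/4)}|g_h|\le C(h/r)^{\beta'}\A_r\bv(x).
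\end{equation}
We split the ball according to the size of $\delta$, and use $\int_E|g_h|\le\int_{E+B_\rho}\A_\rho g_h$. By \eqref{g1} and \eqref{H2}, the set $\{\delta<16h\}$ contributes at most the right-hand side of \eqref{loc-g}. Let $t=2^j\cdot8h\le r/10$ with $j\ge0$. By \eqref{g2} and \eqref{H2}, the set $\{2t\le\delta<4t\}$ contributes at most
\[
C\frac ht\fint_{B(x,r/2)}1_{\{\delta<5t\}}\A_{5t}\bv\le C\frac ht\Big(\frac tr\Big)^{\beta'}\A_r\bv(x).
\]
On the remaining set $\delta\ge r/5$, and \eqref{g2} with $t=r/10$ gives the bound $C(h/r)\A_r\bv(x)$. Since $\beta'<1$, summation proves \eqref{loc-g}.

Now let $C_0h\le R\le2\operatorname{diam}\Omega$, with $C_0$ large. If $\bff^*$ is supported outside $B(x_0,R/2)$, then \eqref{H1} gives
\[
\|T\bff^*\|_{L^2(B(x_0,h))}\le C(h/R)^{\frac d2-1+\alpha'}\|\bff^*\|_2.
\]
By the symmetry of $T$,
\[
\|\bv\|_{L^2(\Omega\setminus B(x_0,R/2))}\le C(h/R)^{\frac d2-1+\alpha'}\|f\|_2.
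\]
Cover $\{R\le|x-x_0|\le2R\}$ by boundedly many balls $B(x,r/4)$ with $r=cR$. Then \eqref{loc-g} yields
\[
\int_{R\le|x-x_0|\le2R}|g_h|\le C(h/R)^{\alpha'+\beta'-1}h^{d/2}\|f\|_2.
\]
Sum over dyadic $R$. On $B(x_0,C_0h)$ use the bound $\|g_h\|_2\le C\|f\|_2$, which follows from \eqref{g1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $r=c\min(h,r_0)$, where the small constant $c$ is fixed below. We claim that
\begin{equation}\label{avg}
|\lambda|\,\|\A_ru\|_{L^q(\R^d)}\le C\|F\|_{L^q(\Omega)}.
\end{equation}
If $h>r_0/(2K)$, this follows from the energy estimate $|\lambda|\|u\|_2\le C\|F\|_2$. Otherwise, let $P$ be the transpose of the linear map $f\mapsto g_h$. The map $F\mapsto\A_h(PF)$ is bounded on $L^2$ by \eqref{g1}, and on $L^\infty$ by Lemma \ref{lem-L1}. Here $F$ need not be solenoidal. The Riesz--Thorin theorem, applied to the $L^2(B_1)$-valued function $x\mapsto PF(x+h\,\cdot)$, gives boundedness on $L^q$. For $F\in L^q_\sigma(\Omega)$ we have $\int F\cdot\nabla p_h=0$ by \eqref{orth}. Hence $PF=\lambda u$ by \eqref{dual}, and \eqref{avg} follows.

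Next fix $x\in\Omega$ and put $r_k=2^{-k}r$. Let $y_k$ be the variational solution of the stationary Stokes problem in $\Omega\cap B(x,r_k)$, with zero boundary values and right-hand side $F-\lambda u$. The energy estimate gives
\[
\A_{r_k}y_k(x)\le Cr_k^2\A_{r_k}(F-\lambda u)(x).
\]
The field $u-y_0$ is a Stokes flow in $B(x,r)$, and $y_{k-1}-y_k$ is a Stokes flow in $B(x,r_k)$. Apply \eqref{S} to the decomposition $u=(u-y_0)+\sum_{k=1}^n(y_{k-1}-y_k)+y_n$. We obtain
\[
\A_{r_n}u(x)\le C\A_ru(x)+C\sum_{k=0}^nr_k^2\{\A_{r_k}F(x)+|\lambda|\A_{r_k}u(x)\}.
\]
Take the maximum over $n\le N$. Since $|\lambda|r^2\le c^2$, the last term can be absorbed if $c$ is small. Letting $N\to\infty$, we find that for a.e.\ $x$,
\[
|u(x)|\le C\A_ru(x)+C\sum_{k\ge0}r_k^2\A_{r_k}F(x).
\]
Since $\|\A_\rho F\|_q\le\|F\|_q$ for $q\ge2$, this and \eqref{avg} prove \eqref{res}.
\end{proof}

\section{The stationary problem in a graph domain}\label{sec-S}

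In Sections \ref{sec-S} and \ref{sec-N} we may take all flows to be real.

\begin{lemma}\label{lem-M}
Let $\Omega$ be locally uniform, and suppose that its exterior has corkscrews at every point of $\partial\Omega$. There is $q_0>2$ such that Stokes flows in $B(x,r)$, $r\le r_0$, satisfy
\[
\A_{r/2}(\nabla z)(x)\le\frac Cr\A_rz(x),\qquad\Big(\fint_{B(x,r/2)}|\nabla z|^{q_0}\Big)^{1/q_0}\le C\A_r(\nabla z)(x).
\]
The constants depend only on $d$, $L$ and the corkscrew constant.
\end{lemma}

\begin{proof}
Let $B(y,K\rho)\subset B(x,r)$. Let $m=0$, or let $m$ be any constant vector if $B(y,2\rho)\subset\Omega$. Test the equation with $\zeta^2(z-m)$ and apply Lemma \ref{lem-p}. For every $\e>0$ we get
\[
\A_\rho(\nabla z)(y)\le\e\A_{K\rho}(\nabla z)(y)+C_\e\rho^{-1}\A_{2\rho}(z-m)(y).
\]
With $m=0$, the standard absorption lemma \cite{GM} gives the first estimate. If $B(y,2\rho)\not\subset\Omega$, then $z$ vanishes on a fixed fraction of $B(y,3\rho)$. In either case, for a suitable $m$, the Sobolev--Poincar\'e inequality bounds the last term by a multiple of the $L^{2d/(d+2)}$ average of $\nabla z$ over $B(y,3\rho)$. Gehring's lemma \cite[Chapter V]{Gia} gives the second estimate.
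\end{proof}

In the rest of this section and in Section \ref{sec-N}, we assume (A) without the condition \eqref{dim}. Since $\Omega$ is of class $C^0$, we may take $r_0$ so small that the following holds. For each ball $B$ of radius at most $r_0$ that meets $\partial\Omega$, there is a unit vector $e$ with
\begin{equation}\label{mono}
(\Omega\cap B)+te\subset\Omega\qquad\text{for }0<t\le r_0.
\end{equation}
We write $W^t=W(\cdot-te)$.

\begin{lemma}\label{lem-T}
Let $B=B(x,r)$ and $e$ be as in \eqref{mono}. Let $W$ be a potential flow in $B$, or the gradient of a Stokes flow in $B$. Then
\[
\int_{B(x,7r/8)}|W-W^t|^2\le C\,\frac tr\int_{B(x,r)}|W|^2\qquad\text{for }0<t\le r/8.
\]
\end{lemma}

\begin{proof}
Let $\rho=r/(8K)$. It suffices to estimate the integral over $B(y,\rho)$ for $y\in B(x,7r/8)$ and $t\le\rho$. By interior estimates we may assume that $B(y,3\rho)$ meets $\partial\Omega$. Rescale so that $\rho=1$, and normalize $\|W\|_{L^2(B)}=1$. Let $\zeta\in C_c^\infty(B(y,3))$ equal $1$ on $B(y,2)$.

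Suppose that $W=\nabla z$. By the Poincar\'e inequality and Lemma \ref{lem-p}, we may assume that $z$ and $\pi$ have norm at most $C$ in $L^2(\Omega\cap B(y,4))$. Then $v=\zeta z$ satisfies
\[
-\Delta v+\nabla(\zeta\pi)=f\ \text{ in }\Omega,\qquad\dv v=k=z\cdot\nabla\zeta,\qquad\|f\|_2+\|k\|_{H^1(\R^3)}\le C.
\]
By \eqref{mono} we have $v^t\in H^1_0(\Omega)$. Since $\|\nabla v^t\|_2=\|\nabla v\|_2$,
\[
\tfrac12\|\nabla(v-v^t)\|_2^2=\int\nabla v\cdot\nabla(v-v^t)=\int_\Omega f\cdot(v-v^t)+\int_\Omega\zeta\pi(k-k^t)\le Ct.
\]

Suppose next that $W=\nabla\phi$ is a potential flow. After subtracting a constant, we may extend $\phi$ from $\Omega\cap B(y,3)$ so that $\|\phi\|_{H^1(B(y,3))}\le C$. Indeed, before rescaling, multiply $\phi-c$ by a cut-off function, use Lemma \ref{lem-p}, and apply Jones's extension operator. This bounds the gradient of the extension in $L^2(\R^3)$, and Sobolev's inequality bounds the extension in $L^6(\R^3)$. Both bounds are scale invariant.

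Put $v=\zeta W$ and $k=\dv v=W\cdot\nabla\zeta\in L^2(\R^3)$. By \eqref{mono}, $v-v^t$ vanishes off $\Omega$. In $\Omega$ we have $v=\nabla(\zeta\phi)-\phi\nabla\zeta$. Therefore
\[
\tfrac12\|v-v^t\|_2^2=\int v\cdot(v-v^t)=-\int_{\R^3}\zeta\phi\,(k-k^t)-\int_{\R^3}\phi\nabla\zeta\cdot(v-v^t).
\]
Moving the translations onto the $H^1$ functions $\zeta\phi$ and $\phi\nabla\zeta$, we bound this by $Ct$.
\end{proof}

\begin{thm}\label{thm-S}
Let $\Omega\subset\R^3$ be a bounded $C^0$ domain such that $\Omega$ and $\R^3\setminus\overline\Omega$ are locally uniform. Then \eqref{S} holds.
\end{thm}

\begin{proof}
First let $x\in\partial\Omega$. Rescale so that $r=2$, and normalize $\A_2z(x)=1$. Put
\[
a(s)=s^{-1/2}\|\nabla z\|_{L^2(B(x,s))}.
\]
By Lemma \ref{lem-M}, $a(1)\le C$. Let $N$ be a positive integer with $Ns\le1/16$. The balls $B^j=B(x+2jse,s)$, $1\le j\le N$, are disjoint and fill a fraction at most $N^{-2}$ of $B(x,3Ns)$. By H\"older's inequality and Lemma \ref{lem-M}, one of them satisfies
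\[
\|\nabla z\|_{L^2(B^j)}\le CN^{-1/2}N^{-(1-2/q_0)}\|\nabla z\|_{L^2(B(x,6Ns))}.
\]
Lemma \ref{lem-T} gives $\|\nabla z\|_{L^2(B(x,s))}\le\|\nabla z\|_{L^2(B^j)}+C(Ns)^{1/2}$. Hence
\[
a(s)\le CN^{-(1-2/q_0)}a(6Ns)+CN^{1/2}.
\]
Fix $N$ so that the coefficient of $a(6Ns)$ is at most $1/2$. Iteration shows that $a\le C$ on $(0,1]$. Since $z$ vanishes on a fixed fraction of $B(x,s)$ and $d=3$, the Poincar\'e inequality gives $\A_sz(x)\le Ca(s)\le C$.

Now let $x$ be arbitrary. By interior estimates we may assume that $s'=\max(s,\delta(x))\le r/8$. If $\bar x$ is a nearest boundary point, then
\begin{equation}\label{int}
\A_sz(x)\le C\A_{s'}z(x)\le C\A_{2s'}z(\bar x)\le C\A_{r/2}z(\bar x)\le C\A_rz(x).
\end{equation}
This completes the proof.
\end{proof}

\section{A Neumann problem in a graph domain}\label{sec-N}

We begin with a compactness lemma, valid in every dimension.

\begin{lemma}\label{lem-C}
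Let $\Omega_k$ be bounded locally uniform domains with constants $(L,1)$, whose boundaries meet $B_1$. Let $\varrho_k$ be the signed distance to $\partial\Omega_k$, positive in $\Omega_k$. Let $w_k$ be a potential flow in $B_1$ for $\Omega_k$, with $\A_1w_k(0)\le1$. Then, along a subsequence, $\varrho_k\to\varrho$ locally uniformly and $w_k\to w$ in $L^2_\loc(B_1)$. The limit $w$ is divergence free in $B_1$, curl free in $\{\varrho>0\}$, and zero a.e.\ in $\{\varrho\le0\}$.
\end{lemma}

\begin{proof}
The functions $\varrho_k$ are $1$-Lipschitz. Near each compact subset of $B_1\cap\{\varrho>0\}$, the fields $w_k$ are eventually harmonic, so a subsequence converges uniformly there. By Lemma \ref{lem-nc}, the $L^2$ norm of $w_k$ on $B_\rho\cap\{\varrho_k<s\}$ is at most $C_\rho s^{\e_0}$ for $\rho<1$. The assertions follow.
\end{proof}

\begin{thm}\label{thm-N}
Let $\Omega$ be as in Theorem \ref{thm-S}. Then \eqref{N2} holds whenever $0<\beta<3-\dim_A\partial\Omega$.
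\end{thm}

\begin{proof}
Fix $\gamma$ with $\beta<\gamma<3-\dim_A\partial\Omega$. Note that $\gamma<1$. Put $b=1/(100L)$.

\medskip
Step 1. We show that there are $\tau\in(0,b/4)$ and $C$ with the following property. If $\delta(y)<t\le r_0/2$, $w$ is a potential flow in $B(y,2t)$, and $e$ is any unit vector, then
\begin{equation}\label{one}
\fint_{B(y,bt)}1_{\{\delta<\tau t\}}\A_{\tau t}w\le\tau^\beta\A_tw(y)+C\Psi_t(y),
\end{equation}
where
\[
\Psi_t(y)^2=\fint_0^t\big(\A_t(w-w^\rho)(y)\big)^2\,d\rho.
\]

Suppose that for a given $\tau$ no constant $C$ works. Rescale and rotate, so that $y=0$, $t=1$ and $e=e_3$. We obtain domains $\Omega_k$ and flows $w_k$ with $\A_1w_k(0)=1$, for which $\Psi_1(0)\to0$ and the left-hand side of \eqref{one} exceeds $\tau^\beta$. The limit $w$ given by Lemma \ref{lem-C} satisfies $\partial_3w=0$ in $B_1$, and
\begin{equation}\label{contra}
\fint_{B_b}1_{\{|\varrho|\le\tau\}}\A_\tau w\ge\tau^\beta .
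\end{equation}
We bound this integral by $C_1\tau^\gamma$, with $C_1$ depending only on $\Omega$. This is a contradiction once $\tau$ is small.

Let $U^\pm=\{\pm\varrho>0\}$ and $Z=\{\varrho=0\}$, so that $|\varrho|=\dist(\cdot,Z)$. By \eqref{contra}, $Z$ meets $B_{2b}$. Three properties pass to the limit:
\begin{itemize}
\item both $U^+$ and $U^-$ have corkscrews at the points of $Z$;
\item any two points of $U^\pm\cap B_{4b}$ are connected in $U^\pm\cap B_{1/2}$;
\item $|B_1\cap\{|\varrho|\le s\}|\le Cs^\gamma$, and in particular $|Z|=0$.
\end{itemize}

In $U^+$ we have $\nabla w_3=\partial_3w=0$. Thus $w_3$ is constant on $U^+\cap B_{4b}$. This set contains a ball of fixed radius, so $|w_3|\le C$ in $B_{4b}$. The contribution of $w_3$ to \eqref{contra} is therefore at most $C\tau^\gamma$.

The field $(w_1,w_2)$ is divergence free and independent of $x_3$. Hence it equals $(-\partial_2\psi,\partial_1\psi)$ for some $\psi=\psi(x_1,x_2)\in H^1(B_{1/2})$. The function $\psi$ is harmonic in $U^+$ and locally constant in $U^-$. We may therefore assume that $\psi=0$ a.e.\ on $B_{4b}\setminus U^+$. The corkscrews in $U^-$ and the Poincar\'e inequality give $\|\psi\|_{L^2(B_{4b})}\le C$. They also give Hardy's inequality, so $\psi$ belongs locally to $H^1_0(U^+)$. It follows that $|\psi|$ is subharmonic in $B_{4b}$. Its Riesz measure $\nu=\Delta|\psi|$ satisfies $\nu(B_{2b})\le C$.

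Let $y\in B_b$ and $|\varrho(y)|\le\tau$. In $B(y,4\tau)$ write $|\psi|=H-G\nu$, where $H\ge0$ is harmonic and $G\nu$ is the Green potential of $\nu$. There is a ball $B'\subset B(y,2\tau)$ of radius $c\tau$ on which $\psi=0$. By Harnack's inequality,
\[
\sup_{B(y,2\tau)}|\psi|\le C\fint_{B'}H=C\fint_{B'}G\nu\le C\tau^{-1}\nu(B(y,4\tau)).
\]
Caccioppoli's inequality for $|\psi|$ now gives $\A_\tau(\nabla\psi)(y)\le C\tau^{-2}\nu(B(y,4\tau))$. Integrating in $y$, we see that $(w_1,w_2)$ contributes at most $C\tau\nu(B_{2b})\le C\tau$ to \eqref{contra}. This proves \eqref{one}.

\medskip
Step 2. Let $w$ be a potential flow in $B(x,r)$. We may assume that this ball meets $\partial\Omega$. Take $e$ from \eqref{mono}, rescale so that $r=1$, and normalize $\A_1w(x)=1$. By Lemma \ref{lem-T}, $\int_{B(x,3/4)}\Psi_t^2\le Ct$ for $t\le1/8$. Also $|B(x,1)\cap\{\delta<t\}|\le Ct^\gamma$. Lemma \ref{lem-it} with $\Phi_s=\A_sw$ and the Cauchy--Schwarz inequality give
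\[
I(\tau t)\le\tau^\beta I(t)+Ct^{(1+\gamma)/2}\qquad\text{for }0<t\le1/8.
\]
Since $I\le C$ on $(0,1/8]$ and $(1+\gamma)/2>\beta$, iteration yields $I(s)\le Cs^\beta$. This proves \eqref{N2} for $s\le r/8$, and the remaining range is trivial.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (A). By \eqref{dim} we can choose positive numbers $\alpha<\alpha(\Omega)$ and $\beta<3-\dim_A\partial\Omega$ with $\alpha+\beta>1$. Theorems \ref{thm-S}, \ref{thm-N} and \ref{crit} then give \eqref{res}.

Assume (B). For small $\kappa$, a $\kappa$-Reifenberg flat domain is locally uniform with $L=L(d)$ \cite{KT,LMS}. Its exterior has corkscrews by definition. We claim that there are $\tau$ and $\kappa_d$, depending only on $d$, such that for all small $t$,
\begin{gather}
\A_{\tau t}w(y)\le\tau^{-1/4}\A_tw(y),\qquad\fint_{B(y,t/4)}1_{\{\delta<\tau t\}}\A_{\tau t}w\le\tau^{3/4}\A_tw(y),\label{R1}\\
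\A_{\tau t}z(y)\le\A_tz(y)\qquad\text{if }y\in\partial\Omega.\label{R2}
\end{gather}
Here $w$ is a potential flow and $z$ is a Stokes flow in $B(y,t)$.

If the ball misses $\partial\Omega$, then \eqref{R1} follows from interior estimates. Otherwise fix $\tau\le1/4$, and consider normalized counterexamples, rescaled to $B_1$, in domains whose flatness constants tend to zero. Along a subsequence the domains converge in $B_1$ to a half-space.

By Lemma \ref{lem-C}, the potential flows converge in $L^2_\loc$ to a potential flow for the half-space. By reflection, the limit is bounded on $B_{1/2}$ by a constant $C_d$. The two left-hand sides in \eqref{R1} are thus at most $C_d$ and $C_d\tau$ in the limit.

By Lemma \ref{lem-M}, the Stokes flows converge weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$. The limit solves the Stokes system in a half ball and vanishes on the other half. Boundary regularity \cite{Galdi} gives $\A_\tau z(0)\le C_d\tau$. In each case we have a contradiction if $\tau=\tau(d)$ is small. This proves the claim.

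Iterating \eqref{R1}, with the help of Lemma \ref{lem-it}, gives \eqref{N1} and \eqref{N2} with $\alpha=\beta=3/4$. Iterating \eqref{R2} and using \eqref{int} gives \eqref{S}. Theorem \ref{crit} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor-Z}]
On each disc of radius $r$, a function satisfying \eqref{zyg} is within $CMr$ of an affine function. For small $M$ this gives (B).

Let $d=3$ and let $M$ be arbitrary. Zygmund domains are NTA \cite[Section 3]{JK}, and this applies to both sides of the graph. It remains to show that $\dim_A\partial\Omega=2$.

Let $x$ lie on the graph, let $s<r$, and put $\ell=\log(2r/s)$. Let $a$ be the size of the slope of the affine approximation on the disc of radius $2r$ about $x'$. The part of the graph in $B(x,r)$ projects into a rectangle with sides $2r$ and $Cr/(1+a)$. This projection is covered by
\[
C\frac rs\Big(1+\frac r{(1+a)s}\Big)
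\]
discs of radius $s$. On each disc the approximating slope is at most $a+C\ell$, because slopes change by at most $CM$ between consecutive dyadic scales. So the part of the graph over the disc that lies in $B(x,r)$ is covered by $C\min(a+\ell,r/s)$ balls of radius $s$. The total number of balls is at most $C\ell(r/s)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-S}]
By \eqref{res}, the part in $L^q_\sigma(\Omega)$ of the Stokes operator on $L^2_\sigma(\Omega)$ is sectorial of angle zero. For $q<\infty$ it is densely defined, because the space is reflexive.
\end{proof}

\section{Proof of Theorem \ref{cusp}}

Suppose that the $L^\infty$ estimate holds with a constant $C_0$. By scaling, it holds with the same constant in $\Omega_t=t^{-1}(\Omega-\omega(t)e_d)$. On bounded sets and for small $t$, this domain is given by
\[
x_d>t^{-1}\{\omega(t|x_1|)-\omega(t)\}.
\]
By concavity, as $t\to0$ the right-hand side tends to $-\infty$ for $|x_1|<1$ and to $+\infty$ for $|x_1|>1$, locally uniformly. Thus $\Omega_t$ converges to the layer $S=\{|x_1|<1\}$. Take $\lambda=1$ and pass to a weak limit. For each $F\in C^\infty_{c,\sigma}(S)$ we obtain a solenoidal $u\in H^1_0(S)$ with
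\begin{equation}\label{layer}
\int_Su\cdot(1-\Delta)\varphi=\int_SF\cdot\varphi\quad\text{for }\varphi\in C^\infty_{c,\sigma}(S),
\end{equation}
and with $\|u\|_{H^1}\le\|F\|_2$ and $\|u\|_\infty\le C_0\|F\|_\infty$. We show that this is impossible; compare \cite{vB}.

Write $x=(x_1,y)$. Let $b=1-\cosh x_1/\cosh1$, which solves $b-b''=1$ with $b(\pm1)=0$. Choose $k\in C_c^\infty(-1,1)$ with $\int k'b\ne0$. Let $a$ solve $a-a''=k'$ with $a(\pm1)=0$. Then $\int a=\int k'b\ne0$. For $g\in C_c^\infty(\R^{d-1};\R^{d-1})$ put
\[
F_\e=\big(-\e k(x_1)(\dv g)(\e y),\ k'(x_1)g(\e y)\big)\in C^\infty_{c,\sigma}(S),
\]
and let $u_\e$ be the corresponding solution. The fields $u_\e(x_1,y/\e)$ are bounded in $L^2(\R^{d-1};H^1_0(-1,1))$. Let $U$ be a weak limit of their last $d-1$ components as $\e\to0$. Then $\|U\|_\infty\le C\|g\|_\infty$, and $\int U\,dx_1$ is divergence free in $\R^{d-1}$.

Test \eqref{layer} with fields of the same form as $F_\e$, with arbitrary $k$ and $g$. In the limit we find that $Q=k'g-(1-\partial_1^2)U$ is independent of $x_1$. In particular $Q\in L^2(\R^{d-1})$. Test fields $(0,\tilde k(x_1)\tilde g(\e y))$ with $\dv\tilde g=0$ show that $Q$ is a gradient. Now $U=ag-bQ$, and so
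\[
\int U\,dx_1=\Big(\int a\Big)\mathbb Pg,
\]
where $\mathbb P$ is the Helmholtz projection in $\R^{d-1}$. Hence $\|\mathbb Pg\|_\infty\le C\|g\|_\infty$ for all test fields $g$. This is false, since $d-1\ge2$. \qed

\section{Proof of Theorem \ref{sharp}}

We first treat domains that contain an exact cone and an exact cylinder.

\begin{thm}\label{model}
Let $\Omega\subset\R^3$ be a bounded locally uniform domain with the following properties.
\begin{itemize}
\item[\rm(i)] Near $0$, $\Omega$ coincides with a cone $\Gamma=\{x_3>\psi(x')\}$, where $\psi$ is Lipschitz and homogeneous of degree one. The first positive Neumann eigenvalue of $\Gamma\cap\mathbb S^2$ is $\alpha(\alpha+1)$, with $0<\alpha<1$.
\item[\rm(ii)] In a vertical open cylinder $Z$ about another boundary point, with $0\notin\overline Z$, $\Omega$ coincides with $\cO\times\R$. Here $\cO$ is a planar Jordan domain, $\cO$ and its exterior are locally uniform, and $\partial\cO$ is Ahlfors regular of dimension $D-1$.
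\end{itemize}
If $D>2+\alpha$, then the $L^\infty$ estimate fails in $\Omega$.
\end{thm}

\begin{proof}
We take $\mu=1$. Fix $\gamma\in(0,1)$ with $\gamma(1-\alpha)>3-D$. Fix $r\le r_0/32$ such that $B_{32r}$ misses $Z$ and $\Omega\cap B_{32r}=\Gamma\cap B_{32r}$.

\medskip
Step 1. We construct a source at the vertex that is small in $L^1$ and drives a flow of unit size in $Z$.

Let $Y$ be a real eigenfunction for the eigenvalue in (i), extended to be homogeneous of degree zero, and let $\phi_0=|x|^{-1-\alpha}Y$. Let $\eta$ be smooth and radial, with $\eta=0$ on $B_1$ and $\eta=1$ off $B_2$. Then $\Delta(\eta\phi_0)=k(|x|)Y$, where $k$ is supported in $[1,2]$. In $\Gamma$ define
\[
f=\frac{|x|^2k(|x|)}{\alpha(\alpha+1)}\nabla Y,\qquad f_t=t^{-2-\alpha}f(\cdot/t),\qquad\eta_t=\eta(\cdot/t).
\]
By the eigenvalue equation, $1_\Gamma\{f_t+\nabla(\eta_t\phi_0)\}$ is divergence free in $\R^3$. Hence, for $t\le r$,
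\[
W_t=f_t-f_{2t}+\nabla\big((\eta_t-\eta_{2t})\phi_0\big)
\]
belongs to $L^2_\sigma(\Omega)$ and is supported in $\overline B_{4t}$. By scaling, $\|W_t\|_2=Ct^{-1/2-\alpha}$ and $\|f_t\|_1=Ct^{1-\alpha}$. Since $T$ annihilates gradients, $Tf_t-Tf_{2t}=TW_t$.

Separation of variables shows that \eqref{N1} holds at $x=0$ with the exponent $\alpha$. Let $\bv^*=T\bff^*$, where $\bff^*$ is supported in $Z$ and $\|\bff^*\|_2=1$. By \eqref{orth}, $W_t$ is orthogonal to the potential flows in $B_{8t}$. For $h\le t\le r$ and $\alpha'<\alpha$, Theorem \ref{thm-app} and \eqref{H1} therefore give
\[
\Big|\int W_t\cdot v^*\Big|\le Ct^{-1/2-\alpha}(h/t)^{\e_0/2}\|\bv^*\|_{L^2(B_{32t})}\le C(h/t)^{\e_0/2}t^{\alpha'-\alpha}.
\]
By the symmetry of $T$, this also bounds $\|TW_t\|_{L^2(Z)}$.

Let $s=2^{-n}r$, define $h$ by $s=h^\gamma$, and put $\bv=Tf_s$. Take $\alpha'$ close to $\alpha$ and sum over dyadic $t\in[s,r)$. As $n\to\infty$,
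\[
\|\bv-Tf_r\|_{L^2(Z)}\le C(h/s)^{\e_0/2}s^{\alpha'-\alpha}\to0.
\]
By the spectral theorem, $Tf_r\to(w,0)$ in $L^2$ as $h\to0$, where $w$ is the projection of $f_r$ onto $L^2_\sigma(\Omega)$. Thus
\begin{equation}\label{conv}
\bv\to(w,0)\ \text{ in }L^2(Z),\qquad\|f_s\|_1=Ch^{\gamma(1-\alpha)}.
\end{equation}

Write $w-f_r=\nabla\phi$, so that $w=\nabla\phi$ in $\Omega\cap Z$. We claim that $\partial_3\phi$ vanishes on no open subset of $\Omega\cap Z$. Indeed, the function $\phi+(1-\eta_r)\phi_0$ is harmonic in $\Omega$. If the claim were false, its $x_3$-derivative would vanish identically. Then $\partial_3\phi_0\in L^2(\Gamma\cap B_r)$, and homogeneity would force $\partial_3\phi_0=0$. This is impossible, because $\phi_0\not\equiv0$ tends to zero along vertical rays.

\medskip
Step 2. We describe the boundary layer of $v$ in $Z$.

Choose a smaller concentric cylinder $Z'=B'\times J$ such that the part of $\Omega$ near $\overline{Z'}$ lies in one component of $\Omega\cap Z$. The pressure $p$ of $v$ is harmonic there. By \eqref{conv} we may normalize it so that $p\to-\phi$ locally uniformly in that component. By Remark \ref{DG}, \eqref{H1} and Lemma \ref{lem-p}, there is $\alpha_0>0$ such that
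\[
\inf_c\A_\rho\big((p-c)1_\Omega\big)\le C\rho^{\alpha_0}\qquad\text{on $Z'$, for small $\rho\ge h$.}
\]
Also, $\phi$ is H\"older continuous up to the boundary near $\overline{Z'}$. Compare the means of $p$ on the dyadic scales between $h$ and a fixed $\rho$, and use a corkscrew ball at scale $\rho$. Letting $h\to0$ and then $\rho\to0$, we obtain
\begin{equation}\label{pconv}
\sup_{Z'}\A_h\big((p+\phi)1_\Omega\big)\to0.
\end{equation}

Suppose that $\phi$ were constant on every vertical segment of $\partial\Omega\cap Z'$. For small $t$, the function $\phi(\cdot+te_3)-\phi$ would then have zero Dirichlet and Neumann data. Its extension by zero would be harmonic in a cylinder, and hence zero. This contradicts Step 1. So there are $\chi\in C_c^\infty(J)$ and $y_0\in\partial\cO\cap B'$ such that the continuous function $\Pi_0(x')=-\int\chi'\phi\,dx_3$ satisfies $\Pi_0(y_0)=1$.

The function $U(x')=\int\chi v_3\,dx_3$ is bounded in $L^2(B')$, vanishes on $\partial\cO$, and solves
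\[
U-h^2\Delta'U=\Pi:=\int(\chi'p+h^2\chi''v_3)\,dx_3\qquad\text{in }\cO\cap B'.
\]
By \eqref{conv} and \eqref{pconv}, the $L^2$ averages of $(\Pi-\Pi_0)1_\cO$ over discs of radius $h$ tend to zero, uniformly near $y_0$.

The fundamental solution of $1-\Delta$ in $\R^2$ is positive, square integrable and exponentially decaying. Since $(1-h^2\Delta')|U|\le|\Pi|1_\cO$ in $B'$, it follows that $|U|\le C$ near $y_0$. The same kernel, applied to $U-1$ on discs contained in $\cO$, gives $|U-1|\le1/3$ where $\dist(x',\partial\cO)\ge Nh$. Here $N$ is large, $x'$ is close to $y_0$ and $h$ is small. On the other hand, the boundary H\"older estimate for the Dirichlet problem gives $|U|\le C(\dist(x',\partial\cO)/h)^c$. Hence there are a disc $B''$ about $y_0$ and a number $N$ such that, in $\cO\cap B''$ and for small $h$,
\begin{equation}\label{prof}
U\ge\tfrac23\ \text{ if }\dist(x',\partial\cO)\ge Nh,\qquad|U|\le\tfrac13\ \text{ if }\dist(x',\partial\cO)\le h/N.
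\end{equation}

\medskip
Step 3. We construct $F$.

For a large constant $C_1$, choose at least $ch^{1-D}$ points of $\partial\cO\cap\frac12B''$ that are $C_1h$-separated. Near the $j$th point choose $a_j,b_j\in\cO$ whose distances to $\partial\cO$ are $2Nh$ and $h/(2N)$. By local uniformity, there is a curve $\ell_j$ from $a_j$ to $b_j$, of length at most $Ch$, that stays at distance at least $2c_1h$ from $\partial\cO$. Let $\zeta\ge0$ be a nonzero bump function supported in the unit disc, and put
\[
\Theta(x')=\sum_j\int\zeta\Big(\frac{x'-\ell_j(t)}{c_1h}\Big)\ell_j'(t)\,dt.
\]
If $C_1$ is large, the terms have disjoint supports. Then $\Theta\in C_c^\infty(\cO;\R^2)$, $|\Theta|\le Ch$, and
\[
\dv\Theta=\sum_j\Big\{\zeta\Big(\frac{x'-a_j}{c_1h}\Big)-\zeta\Big(\frac{x'-b_j}{c_1h}\Big)\Big\}.
\]
The field $F=(-\chi'\Theta,\chi\dv\Theta)$ belongs to $C^\infty_{c,\sigma}(\Omega)$, and $|F|\le C$. By \eqref{prof} and \eqref{conv},
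\[
\int_\Omega F\cdot v=\int U\dv\Theta\,dx'+O(h)\ge ch^{3-D}-Ch.
\]
By \eqref{dual} and \eqref{conv}, the left-hand side is at most $Ch^{\gamma(1-\alpha)}\lambda\|u\|_\infty$. Since $3-D<\gamma(1-\alpha)<1$, we conclude that $\lambda\|u\|_\infty\to\infty$ as $h\to0$.
\end{proof}

A fractal cylinder is not of class $C^0$. To prove Theorem \ref{sharp} we replace it by a sequence of steep Lipschitz graphs.

\begin{proof}[Proof of Theorem \ref{sharp}]
Step 1. We describe the building blocks.

For $2<D\le2.2$, let $\cO$ be the Koch snowflake with contraction ratio $4^{-1/(D-1)}\in(1/4,1/3)$, placed in the unit disc. Its boundary is Ahlfors regular of dimension $D-1$. Let $\cO_n\uparrow\cO$ be the usual polygonal approximations. All these domains are quasidiscs with an absolute constant, so they and their exteriors are uniform with an absolute constant. Their boundaries satisfy the Assouad bound with exponent $D-1$, uniformly in $n$.

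A \emph{well} is a set $\cO\times(-1,0]$ or $\cO_n\times(-1,0]$, attached to the half-space $\{x_3>0\}$. A polygonal well can be tapered as follows. Let $X$ be a smooth, compactly supported planar field that points transversally out of $\cO_n$. Replace the cross-section at height $x_3\in(-1,0]$ by its image under the flow of $X$ at time $\tau x_3$. For $\tau>0$ the result is the region above a Lipschitz graph. For small $\tau$ it is the image of the untapered domain under a $2$-bi-Lipschitz map of $\R^3$ that tends to the identity as $\tau\to0$.

Let $x_k\to x_\infty$ be points of the plane $\{x_3=0\}$ with $|x_k-x_\infty|=2^{-k}$. At each $x_k$ attach a well, tapered or not, scaled by a factor $l_k\le2^{-k}/100$. The resulting domain and its exterior are locally uniform with an absolute constant. For a single well, this follows by combining curves in the cross-section with vertical motion. Two points whose distance is small compared with their distance to $x_\infty$ see at most one well. Any other two points are joined through a point far enough above or below the plane. Since the wells meeting a ball of radius $\rho$ satisfy $\sum\min(l_k,\rho)^D\le C\rho^D$, the boundary has Assouad dimension at most $D$. By Remark \ref{DG}, \eqref{N1} holds near the wells with an absolute exponent $\alpha_*>0$.

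Next consider the cone $\Gamma=\{\vartheta<m(\varphi)\}$, in spherical coordinates about $e_3$. Here $m$ is smooth, takes values in $(0,\pi/4]$, equals $\pi/4$ on two fixed opposite arcs, and is at most $\tau$ somewhere on each of the two remaining arcs. Removing $\{\vartheta\le\tau\}$ separates the cross-section into two lobes. The test function $\pm\log_+(\vartheta/\tau)$, with opposite signs on the lobes, shows that the first positive Neumann eigenvalue is $O(1/\log(1/\tau))$. We may thus fix $\Gamma$ so that its exponent satisfies $\alpha<\min(\alpha_*,\e/2,1/10)$. Put $D=2+(1+\e)\alpha$.

Let $\Omega_0$ be a bounded domain that is smooth except at one point, near which it coincides with a translate of $\Gamma$. We also require that $\Omega_0$ coincide with $\{x_3>0\}$ in $B(x_\infty,1)$.

\medskip
Step 2. We record a stability property.

Let $G$ and $G_n$ be obtained from $\Omega_0$ by attaching wells. Suppose that each compact subset of $G$ eventually lies in $G_n$, and that each compact subset of the exterior of $G$ eventually misses $G_n$. Fix $\lambda>0$ and $F\in C^\infty_{c,\sigma}(G)$. Then the solutions in $G_n$ converge weakly in $H^1(\R^3)$ to the solution in $G$. Indeed, a weak limit vanishes a.e.\ off $G$, so it lies in $H^1_0(G)$ by Hardy's inequality. It satisfies the equation against $C^\infty_{c,\sigma}(G)$, which is dense in the energy space.

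\medskip
Step 3. We construct the domain by induction.

We find increasing Lipschitz domains $\Omega_k$, numbers $\lambda_k>0$, and real fields $F_k\in C^\infty_{c,\sigma}(\Omega_k)$ and $f_k\in C_c^\infty(\R^3)$ with $\|F_k\|_\infty=\|f_k\|_1=1$, such that
\begin{equation}\label{ind}
\lambda_j\int u_j\cdot f_j>j\qquad\text{for }1\le j\le k.
\end{equation}
Here $u_j$ is the solution in $\Omega_k$ with data $\lambda_j$ and $F_j$.

Given $\Omega_{k-1}$, attach at $x_k$ a well with cross-section $\cO$. By Step 2, the inequalities with $j<k$ persist if $l_k$ is small. Theorem \ref{model} applies to the new domain and provides $\lambda_k$, $F_k$ and $f_k$. Now replace $\cO$ by $\cO_n$ with $n$ large, and taper this well slightly. By Step 2 all $k$ inequalities persist. This defines $\Omega_k$.

Let $\Omega=\bigcup_k\Omega_k$. Near $x_\infty$ it is the region above a continuous graph, since $l_k\to0$. Elsewhere it is Lipschitz. By Step 2, \eqref{ind} holds in $\Omega$ for every $j$, with $\ge$ in place of $>$. Hence the $L^\infty$ estimate fails in $\Omega$. By Step 1, $\Omega$ and its exterior are locally uniform and $\dim_A\partial\Omega\le D$.

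It remains to check that $\alpha(\Omega)=\alpha$. Place the vertex at the origin. The solution $|x|^\alpha Y$ shows that $\alpha(\Omega)\le\alpha$. Conversely, \eqref{N1} holds with exponent $\alpha$ away from the vertex, because $\alpha<\alpha_*$. At a point $x$ near the vertex, use the estimate at the vertex on scales above $|x|$, and the estimate for smooth boundaries on smaller scales.
\end{proof}

\end{document}
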